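\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Affine}{\textup{\textsc{Affine}}}
\newcommand{\TwoTape}{\textup{\textsc{TwoTape}}}
\newcommand{\Domino}{\textup{\textsc{Domino}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dtw}{dtw}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\blk}{blk}
\DeclareMathOperator{\ctr}{mid}
\DeclareMathOperator{\opn}{open}
\DeclareMathOperator{\cls}{close}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\num}{num}

\title{Fine-Grained Completeness\\ of Sequence Alignment with Affine Gaps}
\author{Claude}
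\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longest common subsequence (LCS), edit distance, dynamic time warping (DTW), and the discrete
Fr\'echet distance are solved by nearly the same quadratic-time dynamic program, and they share
their conditional lower bounds. Yet few reductions between them are known. In particular, no
standard alignment problem was known whose speed-up would carry over to all of them.

We show that \emph{global alignment with affine gap costs} [Gotoh 1982] is such a problem. The
evaluation of any weighted two-tape automaton reduces to it exactly and in near-linear time, with
metric substitution costs on logarithmically many letters. So do LCS, edit distance, and longest
common increasing subsequence over arbitrary alphabets, DTW with $\ell_1$ or squared Euclidean
costs, and the discrete Fr\'echet distance in the Euclidean plane. A strongly subquadratic
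algorithm for Gotoh's problem would therefore give one for each of these problems, with the same
exponent. Global alignment, local alignment, two-tape automata, and weighted parsing of linear
grammars turn out to be equivalent.

We also give a linear-time reduction from LCS and edit distance over arbitrary alphabets to DTW of
one-dimensional time series with squared costs. All results are deterministic and use no hardness
hypothesis.
\end{abstract}

\tableofcontents

\section{Introduction}

Several fields compare two sequences by searching for a best monotone correspondence between them.
Text processing uses the longest common subsequence (LCS) and the edit distance~\cite{WF74}.
Computational biology uses alignment with a substitution matrix and affine gap
costs~\cite{Gotoh82}. Time series analysis uses dynamic time warping (DTW)~\cite{SC78}, and
computational geometry uses the discrete Fr\'echet distance~\cite{EM94}. In each case, one fills an
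$n\times m$ table, and no known algorithm beats time $n^2$ by a polynomial factor when $n=m$.

The usual explanation is that Orthogonal Vectors reduces to all of these
problems~\cite{Bringmann14,BI15,ABV15,BK15}. These reductions identify a common obstacle, but they
do not compare the problems with each other. They leave open that every classical string alignment
problem has an $O(n^{1.9})$-time algorithm while DTW or the Fr\'echet distance needs quadratic time.
They also leave open that time series on the line can be compared in time $O(n^{1.9})$ while strings
cannot.

This paper answers the following question: \emph{Is one of the classical alignment problems the
hardest?} That is, does any one of them have the property that a faster algorithm for it would
speed up all the others?

\subsection{Our Approach and Informal Results}

We take \emph{weighted two-tape automata} as a general model of alignment. Such an automaton scans
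two strings from left to right with two independent heads and pays a weight for every transition.
The task is to find its cheapest accepting run. It is well known that alignment with affine gaps is
a special case; see, e.g.,~\cite{DEKM98}. We prove the converse, and we then show that the geometric
measures fit into the model, although their inputs do not come from a small alphabet.

\paragraph{A complete problem.}
An automaton of polylogarithmic size on strings of lengths $n$ and $m$ can be simulated by a single
affine-gap alignment of strings of lengths $\tO(n)$ and $\tO(m)$. We derive reductions with the same
overhead from all the measures above. The main difficulty is that an optimal correspondence may
advance for a long time in one sequence while it stays at one element of the other, and that this
may happen in both directions. A near-linear reduction can afford only a few gadgets per element,
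so it cannot simulate such a stretch step by step. We charge each stretch at its two ends, and we
use the gap opening cost to force the alignment to connect these ends by a straight line.

\paragraph{From strings to time series.}
We also reduce LCS to DTW on the line with cost $(p-q)^2$. The reduction takes linear time and
increases the lengths by a constant factor, regardless of the alphabet. Writing $\preceq$ for
near-linear-time reducibility, we obtain
\[
 \text{edit distance}\;\preceq\;\text{LCS}\;\preceq\;\text{squared DTW on the line}
 \;\preceq\;\text{affine gaps}\;\succeq\;\text{discrete Fr\'echet in the plane}.
\]
The first relation is known. To our knowledge, the other three are new.

\paragraph{Scope.}
In the complete problem, the costs are part of the input and may be polynomially large integers. We
do not prove completeness for one fixed scoring scheme. We do not reduce affine-gap alignment back
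to LCS, DTW, or the Fr\'echet distance, and we do not treat the continuous Fr\'echet distance.

\subsection{Related Work on Sequence Alignment}

\begin{table}[t]
\centering
\begin{tabular}{llll}
\textbf{Reference} & \textbf{From} & \textbf{To} & \textbf{Length}\\ \hline
\cite{Tiskin07,Kuszmaul19} & edit distance & LCS & $O(n)$\\
\cite{Kuszmaul19} & edit distance & DTW in an abstract metric & $O(n)$\\
\cite{SI20} & DTW with bounded costs & longest increasing subsequence & $O(n^2)$\\ \hline
Theorem~\ref{thm:complete} & two-tape automata & affine gaps & $\tO(n)$\\
Theorem~\ref{thm:measures} & DTW, discrete Fr\'echet, LCIS & affine gaps & $\tO(n)$\\
Theorem~\ref{thm:dtw} & LCS & squared DTW on the line & $O(n)$\\
Theorem~\ref{thm:dna} & LCS & affine gaps on four letters & $\tO(n)$
\end{tabular}
\caption{Exact reductions between alignment problems on sequences of length $n$.}
\label{tab:survey}
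\end{table}

Table~\ref{tab:survey} lists the relevant reductions. The closest earlier work is due to
Kuszmaul~\cite{Kuszmaul19}. By inserting a null letter between any two letters, he reduces edit
distance over a metric space to DTW over the same space extended by the null letter. For unit costs
this is the discrete metric on the alphabet, which cannot be realized on the line. The same padding
reduces edit distance to LCS, as Tiskin had observed before~\cite{Tiskin07}. Our reduction to DTW
reuses the null letters. In the other direction, Sakai and Inenaga~\cite{SI20} express DTW with
small integer costs as a longest increasing subsequence problem, but their sequence has quadratic
length. Our reductions do not preserve small distances. In that regime edit distance and DTW
behave differently, as Boneh, Golan, and Kociumaka~\cite{BGK26} show under the Orthogonal Vectors
Hypothesis.

\subsection{Completeness in \textsf{P}}

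Fine-grained equivalence classes are known around all-pairs shortest paths~\cite{VW10} and
Orthogonal Vectors~\cite{CW19}. Closer to our topic, Abboud et al.~\cite{AHVW16} reduce branching
program satisfiability to LCS and edit distance. Chen et al.~\cite{CGLRR19} establish an
equivalence class of closest-pair problems on many short strings, and they show that LCS is a hardest
measure for nearest neighbor search. Their reductions increase the length of each string
quasi-polynomially, so they do not apply to one pair of long strings.

Direct reductions keep their meaning when a hypothesis fails. This has become a practical concern,
since recent preprints report refutations of the Exponential Time Hypothesis~\cite{OpenAI26} and of
the 3SUM and APSP hypotheses~\cite{AV26}.

\section{Preliminaries}

Let $[n]=\{1,\dots,n\}$. The $i$-th letter of a string $x$ is $x[i]$, and $x[i..j]$ denotes a
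substring. A \emph{lattice path} consists of \emph{horizontal} steps $(i,j)\to(i+1,j)$,
\emph{vertical} steps $(i,j)\to(i,j+1)$, and \emph{diagonal} steps $(i,j)\to(i+1,j+1)$. The minimum
of the empty set is $\infty$.

\subsection{Problem Definitions}

Every instance has two lengths $n,m$ and a \emph{size parameter} $s$. All costs and coordinates are
integers in $[-W,W]$, and letters are integers in $[W]$. Input strings are nonempty.

\paragraph{Alignment with affine gaps.}
An instance of \Affine{} consists of strings $x,y$ over an alphabet of size~$s$, a table of
substitution costs $\sub(a,b)$, and gap costs $G,E\ge0$. An \emph{alignment} is a lattice path from
$(0,0)$ to $(|x|,|y|)$. A diagonal step into $(i,j)$ costs $\sub(x[i],y[j])$. A \emph{gap} is a
maximal run of horizontal steps or a maximal run of vertical steps, so it skips letters of only one
string. A gap of $k$ steps costs $G+kE$. The task is to compute the minimum cost $\aff(x,y)$. In
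\emph{local} alignment~\cite{SW81}, one also minimizes over all substrings of $x$ and $y$.

\paragraph{Automata and grammars.}
A \emph{weighted two-tape automaton} is a directed multigraph on a set $Q$ of states, some of which
are initial and some final. Every edge, called a \emph{transition}, has a tape $t\in\{1,2\}$, a
letter, and a weight. The size $s$ is the number of states and transitions. A \emph{run} on $x,y$ is
a walk from an initial to a final state whose tape-1 letters spell $x$ and whose tape-2 letters
spell~$y$. The problem \TwoTape{} asks for the minimum weight of a run. When describing automata, we
also use steps of weight zero that read nothing; they can be removed in the usual way.

A \emph{weighted linear grammar} has $s$ weighted rules of the forms $A\to aB$, $A\to Ba$, and
$A\to\varepsilon$. \emph{Linear parsing} asks for the minimum weight of a derivation of a given
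string of length $n=m$.

\paragraph{Strings and curves.}
We write $\lcs(x,y)$ for the length of a longest common subsequence. The problem LCIS asks for the
length of a longest strictly increasing common subsequence. The edit distance is the minimum number
of insertions, deletions, and substitutions that turn $x$ into $y$. For these three problems $s=1$,
whatever the alphabet.

Let $p=(p_0,\dots,p_n)$ and $q=(q_0,\dots,q_m)$ be sequences in $\Z^s$, and let $c$ be a cost
function. Then $\dtw_c(p,q)$ is the minimum, over all lattice paths from $(0,0)$ to $(n,m)$, of the
sum of $c(p_i,q_j)$ over the visited \emph{cells} $(i,j)$. The \emph{discrete Fr\'echet distance}
is defined in the same way, with the maximum of $\|p_i-q_j\|$ in place of the sum.

\subsection{Reductions}

Let $L:=\lceil\log_2((n+m+2)sW)\rceil$. We work on a word RAM with words of $\Theta(L)$ bits, and
$\tO(\cdot)$ hides factors $(sL)^{O(1)}$.

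\begin{defn}
We write $\Pi\preceq\Pi'$ if $\Pi$ can be solved deterministically in time $\tO(n+m)$ using $\tO(1)$
calls to $\Pi'$, where each call has lengths $\tO(n)$ and $\tO(m)$, size parameter $\tO(1)$, and
numbers of $O(L)$ bits.
\end{defn}

This relation is transitive. Since it treats the two lengths separately, it transfers every time
bound of the form $\tO(n+m+n^{\alpha}m^{\alpha'})$ from $\Pi'$ to $\Pi$.

We use one known reduction. Let $x',y'$ arise from $x,y$ by inserting the same new letter before
every letter. Then the edit distance of $x$ and $y$ equals $|x|+|y|-\lcs(x',y')$
\cite[Section~6.1]{Tiskin07}; see also~\cite{Kuszmaul19}. In particular, edit distance $\preceq$ LCS.

\section{Formal Statement of Results}

Our main theorem states that affine gaps simulate all two-tape automata.

\begin{thm}[Completeness]\label{thm:complete}
We have $\TwoTape\preceq\Affine$. The reduction makes a single call, in which the alphabet has size
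$O(L)$ and the substitution costs form a metric. More generally, for any integer $2\le\beta\le n+m$
the alphabet size can be reduced to $O(L/\log\beta)$ at the price of a factor $\beta$ in the lengths
and the running time.
\end{thm}

Thus, for polynomially bounded inputs and any fixed $\varepsilon>0$, an overhead of
$(n+m)^\varepsilon$ suffices to reach an alphabet of constant size. The next theorem covers inputs
over large alphabets and geometric inputs.

\begin{thm}[Classical Measures]\label{thm:measures}
We have $\Pi\preceq\Affine$ for each of the following problems $\Pi$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item DTW in $\Z^s$ with cost $\|p-q\|_2^2$ or $\|p-q\|_1$, and DTW of strings with cost $1$ per mismatch,
\item the discrete Fr\'echet distance in $(\Z^2,\ell_2)$ and in $(\Z^s,\ell_\infty)$,
\item LCS, edit distance, and LCIS.
\end{enumerate}
\end{thm}

\begin{thm}[Equivalence Class, Section~\ref{sec:class}]\label{thm:class}
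Let $\alpha\ge1$. If one of the problems \Affine, local alignment with affine gaps, \TwoTape, and linear
parsing can be solved in time $\tO((n+m)^\alpha)$, then all four can, and so can every problem in
Theorem~\ref{thm:measures}.
\end{thm}

For LCS, and hence for edit distance, much more restricted targets suffice.

\begin{thm}[Time Series, Section~\ref{sec:dtw}]\label{thm:dtw}
Given $x\in[W]^n$ and $y\in[W]^m$, we can compute in time $O(n+m)$ sequences $p$ and $q$ of $8n+1$
and $9m+1$ integers of absolute value $O(W^2)$ such that, for the cost $c(u,v)=(u-v)^2$,
\[ \dtw_c(p,q)=\sum_i p_i^2+\sum_j q_j^2-4\lcs(x,y). \]
\end{thm}

\begin{thm}[Four Letters, Section~\ref{sec:dna}]\label{thm:dna}
LCS over $[W]$ reduces to \Affine{} on four letters, with one cost for all matches and one cost for
all mismatches. All costs have absolute value $O(\log 2W)$, and the lengths grow by a factor
$O(\log 2W)$.
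\end{thm}

\section{Completeness Proof Overview}\label{sec:overview}

The proof is a sequence of three simulations. We present them starting from the target problem.

\subsection{Domino Chains}

The following problem isolates what a large gap opening cost can enforce.

\begin{defn}[Domino Chain]
A \emph{domino} consists of a \emph{head}, a \emph{tail}, and an integer weight. Heads and tails are
strings in $\{0,1\}^s$, called \emph{faces}. An instance of \Domino{} consists of two sequences
$u_1,\dots,u_n$ and $v_1,\dots,v_m$ of dominoes and two faces $\mathsf{start},\mathsf{end}$. A
\emph{chain} is a sequence
\[ u_{i_1},\,v_{j_1},\,u_{i_2},\,\dots,\,v_{j_{k-1}},\,u_{i_k}
 \qquad (k\ge1,\quad i_1<\dots<i_k,\quad j_1<\dots<j_{k-1}) \]
in which the first head is $\mathsf{start}$, the last tail is $\mathsf{end}$, and every other tail
equals the next head. The task is to compute the minimum total weight of a chain.
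\end{defn}

\begin{lem}[Dominoes to Gaps, Section~\ref{sec:gaps}]\label{lem:gaps}
We have $\Domino\preceq\Affine$, with a single call that has all properties listed in
Theorem~\ref{thm:complete}.
\end{lem}
\begin{proof}[Proof Sketch]
Aligning a tail with an equal head earns a reward of $G$, which pays for exactly one gap. After such
a match, the alignment can therefore skip letters in only one string. A separator behind each tail
decides which string this is. The other string stays in the middle of a domino, so the next match
must use the tail of that domino.
\end{proof}

\subsection{Long Stretches on One Tape}

A chain may skip any number of dominoes for free, whereas an automaton must read every letter.
Nevertheless, chains simulate automata.

\begin{lem}[Automata to Dominoes, Section~\ref{sec:dominoes}]\label{lem:dominoes}
We have $\TwoTape\preceq\Domino$, with a single call.
\end{lem}
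\begin{proof}[Proof Sketch]
Cut a run into phases, each of which reads only one tape. Splitting a phase at the midpoint of a
dyadic block expresses its weight as a sum of two terms, one for each end of the phase. These terms
become weights of dominoes. The two ends must agree on the block, but they cannot exchange its index,
since each position has only $\tO(1)$ dominoes. Instead, we subtract a large multiple of the index at
the first end and add the same multiple of the index at the second end. Positions only increase, so
any disagreement is penalized.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Apply Lemma~\ref{lem:dominoes} and then Lemma~\ref{lem:gaps}.
\end{proof}

\subsection{Geometric Measures}

In DTW, one point may be compared with $m$ others. A small automaton cannot remember this point, and
we cannot write it down $m$ times. We therefore compare it with whole blocks of points at once.

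\begin{defn}[Summary]
A \emph{piece} of dimension $d$ is a tuple $\pi=(b_0,\dots,b_d)$ of vectors in $\Z^d$. Its value at
$a\in\Z^d$ is $\pi(a):=\ip{a}{b_0}$ if $\ip{a}{b_h}\ge0$ for all $h\in[d]$, and $\pi(a):=\infty$
otherwise. A \emph{summary} consists of $d$ nonempty lists $T_1,\dots,T_d$ of pieces. Its value at
$a$ is $\sum_{k=1}^d\min_{\pi\in T_k}\pi(a)$, and its size is its total number of pieces.
\end{defn}

By padding with zeros, we may also use fewer than $d$ coordinates, constraints, or lists. A
\emph{grid} has vertex set $\{0,\dots,n\}\times\{0,\dots,m\}$ and a weight in $\Z\cup\{\infty\}$ for
each step. A \emph{dyadic interval of level $\ell\ge 0$} is an interval $[j,j+2^\ell]$ with $2^\ell\mid j$.

\begin{defn}[Compact Presentation]
A \emph{presentation} of a grid consists of vectors $a_0,\dots,a_n$ and $a'_0,\dots,a'_m$ in $\Z^d$
and the following summaries.
\begin{itemize}[itemsep=0pt]
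\item[(V)] For each dyadic $[j,j']\subseteq[0,m]$, one whose value at each $a_i$ is the weight of the
vertical path from $(i,j)$ to $(i,j')$.
\item[(H)] For each dyadic $[i,i']\subseteq[0,n]$, one whose value at each $a'_j$ is the weight of the
horizontal path from $(i,j)$ to $(i',j)$.
\item[(D)] For each $j<m$, one whose value at each $a_i$ with $i<n$ is the weight of the step from
$(i,j)$ to $(i+1,j+1)$.
\end{itemize}
It is \emph{compact} if $d=\tO(1)$, all numbers have $O(L)$ bits, the summaries (H) have total size
$\tO(n)$, and the others have total size $\tO(m)$.
\end{defn}

\begin{lem}[Grids to Automata, Section~\ref{sec:grids}]\label{lem:grids}
Computing the distance from $(0,0)$ to $(n,m)$ in a grid, given a compact presentation, reduces to
\TwoTape.
\end{lem}

\begin{lem}[Presentations, Section~\ref{sec:summaries}]\label{lem:present}
Let $c$ be one of the cost functions in Theorem~\ref{thm:measures}(i). Alternatively, let $c(p,q)$
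be $0$ if $\delta(p,q)\le R$ and $\infty$ otherwise, where $R$ is an integer of $O(L)$ bits and
$\delta(p,q)$ is $\|p-q\|_2^2$ on $\Z^2$ or $\|p-q\|_\infty$ on $\Z^s$. Then the grid in which every
step into $(i,j)$ has weight $c(p_i,q_j)$ has a compact presentation, computable in time $\tO(n+m)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
The value $\dtw_c(p,q)$ is $c(p_0,q_0)$ plus the distance in the grid of Lemma~\ref{lem:present}.
Thus Lemma~\ref{lem:grids} and Theorem~\ref{thm:complete} give (i). For the threshold costs,
$\dtw_c(p,q)$ is finite exactly if some lattice path has $\delta\le R$ in all cells. A binary search
over $R$ with $O(L)$ calls gives (ii). For LCS and edit distance, use Theorem~\ref{thm:dna}.

We reduce LCIS directly to \Domino. Write all letters in binary with the same number of bits. Then
$a<b$ holds if and only if there is a string $z$ such that $z0$ is a prefix of $a$ and $z1$ is a
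prefix of $b$. Besides $\mathsf{start}$ and $\mathsf{end}$, we use a face $\mathsf{eq}_a$ for each
letter $a$ and a face $\mathsf{lt}_z$ for each proper prefix~$z$ of a letter, all encoded with $O(L)$ bits.
For $i=1,\dots,n$, the first sequence gets dominoes of weight $0$ with tail $\mathsf{eq}_{x[i]}$: one
with head $\mathsf{start}$, and one with head $\mathsf{lt}_z$ for each prefix $z1$ of $x[i]$. It ends
with a domino of weight $0$ whose head and tail are $\mathsf{end}$. For $j=1,\dots,m$, the second
sequence gets dominoes of weight $-1$ with head $\mathsf{eq}_{y[j]}$: one with tail $\mathsf{end}$,
and one with tail $\mathsf{lt}_z$ for each prefix $z0$ of $y[j]$. Along a chain the letters
strictly increase, and hence so do their positions in both strings. So for $k\ge1$, a chain of weight
$-k$ exists if and only if there is an increasing common subsequence of length~$k$.
Lemma~\ref{lem:gaps} completes the proof.
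\end{proof}

\section{Organization}

Sections~\ref{sec:gaps} and~\ref{sec:dominoes} prove Lemmas~\ref{lem:gaps} and~\ref{lem:dominoes},
and thus the completeness theorem. Section~\ref{sec:grids} proves Lemmas~\ref{lem:grids}
and~\ref{lem:present}. Section~\ref{sec:class} derives the equivalence class. The two direct
reductions from LCS are in Sections~\ref{sec:dtw} and~\ref{sec:dna}, which do not depend on the rest
of the paper.

\section{Simulating Dominoes by Affine Gaps}\label{sec:gaps}

We prove Lemma~\ref{lem:gaps}. We first allow negative substitution costs and set $E=0$.

\subsection{Construction}

Let $U\ge1$ bound the absolute weights of the dominoes, fix a base $\beta\ge2$, and let $z$ be
minimal with $\beta^z>U$. The alphabet consists of the eight letters
\[ \mathtt{0}\quad \mathtt{1}\quad \#\quad \square\quad \mathtt{(}\quad \mathtt{)}\quad
\mathtt{[}\quad \mathtt{]} \]
and a \emph{number letter} $\underline{c}$ for each $c\in\{0\}\cup\{\pm\beta^e \mid 0\le e<z\}$. Put
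$r:=(\beta-1)z$. For $|w|\le U$, the base-$\beta$ expansion of $|w|$ gives a string $\num(w)$ of
exactly $r$ number letters whose values sum to $w$. For a face $f$, define the \emph{head string}
and the \emph{tail string}
\[ H(f):=\mathtt{(}\;f\;\square^r\;\mathtt{)},\qquad T(f,w):=\mathtt{[}\;f\;\num(w)\;\mathtt{]}. \]
All of these strings have the same length. A domino $u$ with head $f$, tail $f'$, and weight $w$ is
encoded as $S(u):=H(f)\,T(f',w)$. We set
\begin{align*}
X&:=\#\;S(u_1)\;\#\;S(u_2)\;\#\;\cdots\;S(u_n)\;\#,\\
Y&:=T(\mathsf{start},0)\;\#\;S(v_1)\;\#\;\cdots\;S(v_m)\;\#\;H(\mathsf{end}).
\end{align*}
Let $\Gamma:=|X|\cdot U$ and $G:=4\Gamma+2$. The substitution costs are symmetric:
\begin{itemize}[itemsep=0pt]
\item two equal bits cost $0$, and $\square$ with $\underline{c}$ costs $c$;
\item an \emph{opening pair}, consisting of $\mathtt{(}$ and $\mathtt{[}$, costs $-G/2$;
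\item a \emph{closing pair}, consisting of $\mathtt{)}$ and $\mathtt{]}$, costs $-G/2$;
\item every other pair, including $\#$ with $\#$, is \emph{forbidden} and costs $F:=2G+1$.
\end{itemize}

\subsection{Analysis}

\begin{lem}\label{lem:regular}
If the minimum weight $w^*$ of a chain is finite, then $\aff(X,Y)=G+w^*\le G+\Gamma$. Otherwise,
$\aff(X,Y)>G+\Gamma$.
\end{lem}
\begin{proof}
Replacing a diagonal step by a horizontal and a vertical step adds at most two gaps. Hence an
optimal alignment has no forbidden pair, and we consider only such alignments. In particular,
every $\#$ is skipped by a gap. There are at most $|X|$ diagonal steps, so the number letters
contribute a total in $[-\Gamma,\Gamma]$.

A \emph{segment} is a maximal run of diagonal steps. In both strings, every $\mathtt{(}$ is preceded
by $\#$ and every $\mathtt{]}$ is followed by $\#$. So an opening pair can only be the first step of
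a segment, and a closing pair only the last. Call a segment \emph{full} if it contains both. A full
segment aligns an entire head string $H(f)$ with an entire tail string $T(f',w)$. It has no forbidden
pair, so $f=f'$ and its cost is $w-G$.

Since $X$ begins and ends with $\#$, an alignment with $k$ segments has at least $k+1$ gaps. Call it
\emph{regular} if it has exactly $k+1$ gaps and all its segments are full. Gaps and brackets together
contribute exactly $G$ to a regular alignment, and at least $3G/2$ to any other. Thus a regular
alignment costs at most $G+\Gamma$, and any other costs at least $3G/2-\Gamma>G+\Gamma$.

It remains to show that regular alignments correspond to chains. In a regular alignment, single
gaps alternate with full segments, and $k\ge1$ because both strings are nonempty. The first gap must
skip the first letter of $X$, so it skips nothing in $Y$. The first segment therefore aligns
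$T(\mathsf{start},0)$ with a head string in $X$. Now consider any segment. Its tail string is
followed by $\#$, which the next gap must skip. So this gap skips nothing in the string that
contains the head string. There are two cases.
\begin{itemize}[itemsep=0pt]
\item The head string belongs to a domino. Then another segment follows, and it uses the tail string
of the same domino.
\item The head string is the final $H(\mathsf{end})$. Then $Y$ is exhausted and no segment follows.
\end{itemize}
Hence the segments trace a chain, and the cost of the alignment is $G$ plus the weight of this chain.
Conversely, aligning the consecutive faces of any chain in this way gives a regular alignment.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gaps}]
We have $|X|=O((n+1)(s+r))$ and $|Y|=O((m+1)(s+r))$, the alphabet has $2z+9$ letters, and all costs
have $O(L)$ bits. By Lemma~\ref{lem:regular}, the value $\aff(X,Y)$ determines the answer.

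To obtain a metric, write $X$ and $Y$ over two disjoint copies of the alphabet, and set $E:=2F$. Add
$2E$ to every substitution cost between the two copies. Within a copy, distinct letters cost $2E$
and equal letters cost $0$. The cost of every alignment grows by exactly $E(|X|+|Y|)$. The new costs
are symmetric and lie in $[3F,5F]$ for distinct letters, so they satisfy the triangle inequality.
\end{proof}

Some definitions of \Affine{} forbid a horizontal gap next to a vertical gap. Regular alignments have
no adjacent gaps, so the reduction also works for this variant.

\section{Simulating Automata by Dominoes}\label{sec:dominoes}

We prove Lemma~\ref{lem:dominoes}. Every run has $n+m$ transitions, so after adding $W$ to all
weights we may assume that they lie in $[0,2W]$. We put a new letter at each end of $x$ and add two
states that handle these letters with weight $0$. Then every run starts in a fixed state
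$q_{\mathrm{in}}$, ends in a fixed state $q_{\mathrm{out}}$, and has its first and last transition
on tape~1. Let $x_1,x_2$ be the resulting strings, of lengths $n_1,n_2$. Every run has weight less
than
\[ \Lambda:=2W(n_1+n_2)+1. \]

\subsection{Charging a phase at its ends}

For $t\in\{1,2\}$ and $0\le i\le i'\le n_t$, let $M_t(i,i')[p,q]$ be the minimum weight of a walk
from $p$ to $q$ that uses only tape $t$ and spells $x_t[i+1..i']$. For $i\le k\le i'$ we have
\begin{equation}\label{eq:product}
M_t(i,i')[p,q]=\min_{r\in Q}\big(M_t(i,k)[p,r]+M_t(k,i')[r,q]\big).
\end{equation}
We split intervals at dyadic midpoints, as is standard for range products in a
semigroup~\cite{AS87}. Let $\lambda$ be minimal with $2^\lambda>\max\{n_1,n_2\}$. For
$\ell\in[\lambda]$, put
\[ \blk_\ell(i):=\lfloor i/2^\ell\rfloor,\qquad \ctr_\ell(i):=2^\ell\blk_\ell(i)+2^{\ell-1}. \]
A \emph{record on tape $t$} is a tuple $\rho=(t,\ell,p,r,q)$ with $\ell\in[\lambda]$ and
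$p,r,q\in Q$. For $0\le i\le n_t$, define
\begin{align*}
\opn_\rho(i)&:=M_t(i,\ctr_\ell(i))[p,r]-\Lambda\blk_\ell(i) &&\text{if } i<\ctr_\ell(i)\le n_t,\\
\cls_\rho(i)&:=M_t(\ctr_\ell(i),i)[r,q]+\Lambda\blk_\ell(i) &&\text{if } \ctr_\ell(i)\le i.
\end{align*}
Each value is $\infty$ if its condition fails. We compute all these matrices in time $\tO(n+m)$ by
moving outwards from each midpoint and applying~\eqref{eq:product}.

\begin{lem}[Splitting]\label{lem:split}
Let $t\in\{1,2\}$, $0\le i\le i'\le n_t$, and $p,q\in Q$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Every record $\rho=(t,\ell,p,r,q)$ satisfies
$\opn_\rho(i)+\cls_\rho(i')\ge\min\{\Lambda,\,M_t(i,i')[p,q]\}$.
\item If $i<i'$, then some record of this form satisfies $\opn_\rho(i)+\cls_\rho(i')=M_t(i,i')[p,q]$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Assume that the sum is finite. If $\blk_\ell(i)<\blk_\ell(i')$, then the sum is at least
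$\Lambda$, since all matrix entries are nonnegative. Otherwise the two blocks and their midpoints
coincide. The multiples of $\Lambda$ cancel, and the claim follows from~\eqref{eq:product}.

(ii) Let $2^{\ell-1}$ be the value of the highest bit in which $i$ and $i'$ differ. Then
$\blk_\ell(i)=\blk_\ell(i')$ and $i<\ctr_\ell(i)\le i'$. Choose $r$ as a minimizer
in~\eqref{eq:product} for $k=\ctr_\ell(i)$.
\end{proof}

\subsection{Construction}

For each tape $t$ we add two dummy records $\bot_t$ and $\top_t$. We set $\cls_{\bot_t}(0):=0$ and
$\opn_{\top_t}(n_t):=0$, and let both functions be $\infty$ at all other positions. We write
$\rho\to\rho'$ in exactly the following cases, where each $*$ is arbitrary:
\begin{gather*}
\bot_1\to\bot_2,\qquad \bot_2\to(1,*,q_{\mathrm{in}},*,*),\qquad
(t,*,*,*,q)\to(3-t,*,q,*,*),\\
(1,*,*,*,q_{\mathrm{out}})\to\top_2,\qquad \top_2\to\top_1.
\end{gather*}
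Every arrow changes the tape. Consider a triple $\rho\to\rho'\to\rho''$ with $\rho,\rho''$ on tape
$t$, and a position $0\le i\le n_t$. We put into the $t$-th sequence a domino with
\[ \text{head }(\rho,\rho'),\qquad\text{tail }(\rho',\rho''),\qquad
\text{weight }\cls_\rho(i)+\opn_{\rho''}(i), \]
provided that this weight is finite. Each sequence is sorted by position, with ties broken
arbitrarily. Finally, $\mathsf{start}:=(\bot_1,\bot_2)$ and $\mathsf{end}:=(\top_2,\top_1)$. There are
$O(|Q|^7\lambda^3)$ dominoes per position, and all faces and weights have $O(L)$ bits.

\begin{proof}[Proof of Lemma~\ref{lem:dominoes}]
The faces of a chain spell a sequence $\rho_{-1}\to\rho_0\to\dots\to\rho_{k+2}$ that begins with
$\bot_1,\bot_2$, ends with $\top_2,\top_1$, and has no other dummy records. For $-1\le h\le k$, let
$i_h$ be the position of the domino with triple $(\rho_h,\rho_{h+1},\rho_{h+2})$. The dummy records
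force $i_{-1}=i_0=0$, $i_{k-1}=n_2$, and $i_k=n_1$. Since the sequences are sorted, $i_{h-2}\le i_h$
for all $h\in[k]$. By regrouping terms, the weight of the chain is
\begin{equation}\label{eq:regroup}
\sum_{h=1}^k\big(\opn_{\rho_h}(i_{h-2})+\cls_{\rho_h}(i_h)\big).
\end{equation}
By Lemma~\ref{lem:split}(i), every summand is nonnegative. Suppose that the total is less than
$\Lambda$. Then so is every summand. Hence, for $\rho_h=(t,\ell,p,r,q)$, the $h$-th summand is at
least $M_t(i_{h-2},i_h)[p,q]$. The walks that attain these matrix entries fit together by the
definition of $\to$. They form a run of weight at most~\eqref{eq:regroup}.

Conversely, cut any run into maximal phases on one tape. The phases are nonempty and alternate
between the tapes, and the first and last are on tape~1. Choose a record for each phase by
Lemma~\ref{lem:split}(ii), and let $i_h$ be the position at which the $h$-th phase ends. The
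positions on each tape strictly increase, so the corresponding dominoes form a chain.
By~\eqref{eq:regroup}, its weight is at most that of the run.

Thus the minimum weight of a chain equals the minimum weight of a run if it is less than~$\Lambda$,
and otherwise there is no run.
\end{proof}

\section{Simulating Grids by Automata}\label{sec:grids}

We prove Lemmas~\ref{lem:grids} and~\ref{lem:present}. Choose $w=O(L)$ such that all numbers in the
presentation have absolute value less than $2^w$.

\subsection{Evaluating a piece}

For an integer $c$, let $\dig_e(c)\in\{-1,0,1\}$ be the bit of value $2^e$ in $|c|$, multiplied by
the sign of $c$. Let $J$ be the list of all $(h,k,e,e')$ with $0\le h\le d$, $k\in[d]$, and
$0\le e,e'<w$, sorted first by $h$ and then by $e+e'$. The \emph{probe} of a vector $a$ is the string
with one letter $\dig_e(a[k])$ for each element of~$J$. The \emph{code} of a piece
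$\pi=(b_0,\dots,b_d)$ has one letter $\dig_{e'}(b_h[k])$ for each element of $J$. Probes and codes
are preceded by two different marker letters.

\begin{lem}\label{lem:eval}
There is an automaton of size $(dw)^{O(1)}$, with weights of absolute value less than $4^w$, whose
minimum run weight on the probe of $a$ and the code of $\pi$ is $\pi(a)$.
\end{lem}
\begin{proof}
The automaton reads the two strings alternately and keeps its position in $J$. Thus it sees, in
order of increasing exponent, all terms of
\[ \ip{a}{b_h}=\sum_{k,e,e'}\dig_e(a[k])\,\dig_{e'}(b_h[k])\,2^{e+e'}. \]
For $h=0$, it pays each term as a weight. For each $h\ge1$, it keeps a counter that starts at $0$.
For $g=0,\dots,2w-2$, it adds all digit products with $e+e'=g$ to the counter and then halves the
counter, rounding down. There are at most $dw$ products for each $g$, so the counter stays in
$[-2dw,2dw]$. By induction, after round $g$ the counter equals $\lfloor P_g/2^{g+1}\rfloor$, where
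$P_g$ is the sum of all terms with $e+e'\le g$. Its final value is therefore nonnegative exactly if
$\ip{a}{b_h}\ge0$. The automaton continues only in this case.
\end{proof}

\subsection{Walking through the grid}

\begin{proof}[Proof of Lemma~\ref{lem:grids}]
Let $\lambda$ be minimal with $2^\lambda>\max\{n,m\}$, and let $\nu(i)$ be the largest
$\ell\le\lambda$ with $2^\ell\mid i$. Tape~1 consists of \emph{stations} $0,\dots,n$. Station $i$
contains, in this order,
\begin{itemize}[itemsep=0pt]
\item a \emph{station letter} that specifies $\nu(i)$,
\item $(2\lambda+1)d$ copies of the probe of $a_i$, and
\item the summaries (H) of all dyadic intervals that start at $i$.
\end{itemize}
A summary is written as a letter that specifies its level, followed by its $d$ lists of codes with
separators between the lists. Tape~2 is built in the same way from the vectors $a'_j$ and the
summaries~(V). Its station $j<m$ also contains the summary (D) for $j$, under a special letter.

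The automaton first reads one station letter from each tape and then performs a sequence of
\emph{moves}. A \emph{vertical move} has three steps.
\begin{enumerate}[itemsep=0pt]
\item Guess a level $\ell$, and advance tape~2 to the summary of this level without passing a station
letter.
\item In each of its $d$ lists, guess a piece and evaluate it by Lemma~\ref{lem:eval} against the
probe that comes next on tape~1. Fail if tape~1 does not continue with a probe.
\item Advance tape~2 past the next station letter whose value is at least $\ell$.
\end{enumerate}
A \emph{horizontal move} is symmetric. A \emph{diagonal move} evaluates the summary (D) in the same
way and then advances both tapes past their next station letters. In place of a move, the automaton
may read the rest of both tapes and accept, provided that it meets no station letter. Only the
evaluations have nonzero weight. The automaton has size $\tO(1)$, and the tapes have lengths
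$\tO(n)$ and $\tO(m)$.

Between moves, each head is directly behind the station letter or behind a probe of its current
station. Suppose that the heads are in stations $i$ and $j$. A summary of level $\ell$ exists in
station~$j$ only if $2^\ell\mid j$ and $j+2^\ell\le m$. So a vertical move leads to stations $i$ and
$j+2^\ell$. Its minimum weight is the value of the summary at $a_i$, which is the weight of the
vertical path from $(i,j)$ to $(i,j+2^\ell)$. The other moves behave likewise. Hence every run
yields a lattice path from $(0,0)$ to $(n,m)$ of no larger weight.

Conversely, consider a lattice path of finite weight. Its vertical steps with first coordinate $i$
cover one interval, which is a concatenation of at most $2\lambda$ dyadic intervals. At most one
diagonal step starts with first coordinate $i$. These are the only moves that use probes of station
$i$ on tape~1, so its $(2\lambda+1)d$ probes suffice. The same holds for tape~2. Thus the path is
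realized by a run of equal weight.
\end{proof}

\subsection{Summaries of point sets}\label{sec:summaries}

\begin{proof}[Proof of Lemma~\ref{lem:present}]
Lift a point $p$ to $\hat p:=(1,p,\|p\|_2^2)$. We show that for every multiset $B$ of $t\ge1$ input
points, we can compute in time $\tO(t)$ a summary of size $\tO(t)$ whose value at $\hat p$ is
$\sum_{q\in B}c(p,q)$, for all integer points $p\in[-W,W]^s$.

This suffices. Set $a_i:=(\hat p_i,\hat p_{i+1})$, with $p_{n+1}:=p_n$, and $a'_j:=(\hat q_j,0)$. For
(V), apply the summary of $\{q_{j+1},\dots,q_{j'}\}$ to the first half of $a_i$. For (D), apply the
summary of $\{q_{j+1}\}$ to the second half. The summaries (H) are symmetric to (V). Each point
lies in $O(L)$ of these multisets, so the presentation is compact.

\emph{Squared Euclidean cost.} The sum equals $t\|p\|_2^2-2\ip{p}{\sum_q q}+\sum_q\|q\|_2^2$. This is
linear in $\hat p$, so one piece without constraints suffices.

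\emph{$\ell_1$ cost.} We use one list for each coordinate $k$. Let $z_1\le\dots\le z_t$ be the $k$-th
coordinates of the points in $B$. For $0\le h\le t$, the list has a piece of value
$(2h-t)p[k]-\sum_{g\le h}z_g+\sum_{g>h}z_g$ with constraints $z_h\le p[k]\le z_{h+1}$, where undefined
bounds are omitted. At least one piece is finite, and every finite piece has value
$\sum_g|p[k]-z_g|$.

\emph{Mismatch cost.} We use one list. It has an unconstrained piece of value $t$. For each letter
$q$ that occurs $t_q\ge1$ times in $B$, it has a piece of value $t-t_q$ with constraints
$q\le p\le q$.

\emph{Threshold in $\ell_\infty$.} The points within distance $R$ of all of $B$ form a box. We use one
piece of value $0$ with $2s$ constraints.

\emph{Threshold in the Euclidean plane.} The farthest-point Voronoi diagram of $B$ divides the plane
into closed convex cells, in each of which one point of $B$ is farthest. It has $O(t)$ edges and can be
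computed in time $O(t\log t)$~\cite{SH75}. Clip the cells to $[-W,W]^2$ and triangulate those of
positive area. This gives $O(t)$ closed triangles that cover the square. Every vertex is the
intersection of two lines that are bisectors or sides of the square. So every triangle is described
by three linear inequalities with integer coefficients of $O(L)$ bits. We use one list. For each
triangle in the cell of $q$, it has a piece of value $0$ with these three constraints and the
constraint $\|p-q\|_2^2\le R$, which is linear in $\hat p$. Some piece is finite exactly if a
farthest point $q\in B$ from $p$ satisfies $\|p-q\|_2^2\le R$.
\end{proof}

\section{The Equivalence Class}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorems~\ref{thm:complete} and~\ref{thm:measures}, the following four reductions suffice. The
last two use the classical correspondence between linear grammars and two-tape
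automata~\cite{Rosenberg67}.

\emph{Global to local alignment.} Replace $x,y$ by ${\vdash}x{\dashv}$ and ${\vdash}y{\dashv}$, for
two new letters. Each new letter costs $-Z$ when aligned with itself, and all other new pairs cost $0$. In any
alignment of substrings, everything except these two matches contributes at most
$Z_0:=2W(n+m+4)$ in absolute value. For $Z:=2Z_0+1$, an optimal local alignment therefore uses both
matches, and its cost is $\aff(x,y)-2Z$.

\emph{Local alignment to automata.} The automaton skips prefixes of both strings for free, follows an
alignment, and skips the rest for free. It remembers the type of the previous step, in order to
charge $G$ once per gap. During a diagonal step it remembers one letter. Its size is $O(s^2)$.

\emph{Automata to linear parsing.} As in Section~\ref{sec:dominoes}, we may assume that there is one
initial state, which becomes the start symbol. A transition from $p$ to $q$ with letter $a$ becomes
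the rule $p\to aq$ on tape~1 and the rule $p\to qa$ on tape~2, with the same weight. For a new letter
$\$$ and a new nonterminal $A$, add the rules $A\to\varepsilon$ and $q\to\$A$ for all final $q$, with
weight $0$. The runs on $x,y$ then correspond to the derivations of $x\,\$\,y[m]\cdots y[1]$.

\emph{Linear parsing to automata.} Let $z$ be the input string, and let $\bar{k}$ be a binary encoding
of $k$ of fixed length over two new letters. The tapes are
\[ \bar 0\;z[1]\;\bar 1\;z[2]\cdots z[n]\;\bar n\qquad\text{and}\qquad
\bar n\;z[n]\;\overline{n-1}\cdots z[1]\;\bar 0. \]
The automaton stores the current nonterminal and pays the weight of each rule that it applies. For
$A\to aB$ it skips one number and reads $a$ on tape~1. For $A\to Ba$ it does the same on tape~2. For
$A\to\varepsilon$ it checks that the next numbers on the two tapes are equal and then skips the rest.
After $i$ rules of the first kind and $j$ of the second, these numbers are $i$ and $n-j$. So the
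check succeeds exactly if the derivation has produced $z$.
\end{proof}

\section{From Strings to Time Series}\label{sec:dtw}

We prove Theorem~\ref{thm:dtw} through a more general statement. For vectors $a_1,\dots,a_n$ and
$b_1,\dots,b_m$ in $\Z^d$, define their \emph{score} as the maximum of
$\sum_{h=1}^k\ip{a_{i_h}}{b_{j_h}}$ over all $k\ge0$, $i_1<\dots<i_k$, and $j_1<\dots<j_k$. Let
$U\ge1$ bound the absolute values of all entries, and put $K:=22dU$. We define the gadgets
\begin{align*}
P(a)&:=\big(K+a[1],\;K-a[1],\;\dots,\;K+a[d],\;K-a[d],\;K\big),\\
Q(b)&:=\big({-4K}+b[1],\;{-4K}-b[1],\;\dots,\;{-4K}+b[d],\;{-4K}-b[d],\;8dK,\;-16dK\big).
\end{align*}
We call the first $2d$ entries of $Q(b)$ \emph{low}, the next one the \emph{peak}, and the last one
the \emph{wall}. The inner product of $P(a)$ with the first $2d+1$ entries of $Q(b)$ is
\begin{equation}\label{eq:ip}
\sum_{k=1}^d\big(-8K^2+2a[k]b[k]\big)+8dK^2=2\ip{a}{b}.
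\end{equation}
As in Kuszmaul's reduction~\cite{Kuszmaul19}, a null element separates consecutive gadgets:
\[ p:=0\;P(a_1)\;0\;\cdots\;0\;P(a_n)\;0,\qquad q:=0\;Q(b_1)\;0\;\cdots\;0\;Q(b_m)\;0. \]

\begin{lem}\label{lem:dtw}
For $c(u,v)=(u-v)^2$, we have $\dtw_c(p,q)=\sum_ip_i^2+\sum_jq_j^2-4\cdot\mathrm{score}$.
\end{lem}
\begin{proof}
We refer to entries of $p$ as columns and to entries of $q$ as rows. Give every cell $(i,j)$ of a
lattice path the \emph{charge} $-2p_iq_j$. Add $p_i^2$ to this charge if the cell is entered by a
vertical step, and $q_j^2$ if it is entered by a horizontal step. By expanding the squares, the cost
of the path is $\sum_ip_i^2+\sum_jq_j^2$ plus its total charge. We show that the minimum total charge
is $-4\cdot\mathrm{score}$.

For the upper bound, note that horizontal steps in a zero row and vertical steps in a zero column
have charge $0$. We use them to travel between the pairs of an optimal solution. For a pair $(a,b)$,
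start at the two zeros before $P(a)$ and $Q(b)$, and take $2d+2$ diagonal steps and one vertical step.
This leads to the two zeros behind the gadgets. The wall is visited in a zero column, so
by~\eqref{eq:ip} the charge is $-4\ip{a}{b}$.

For the lower bound, fix a lattice path. Call a pair $(i,j)\in[n]\times[m]$ \emph{tight} if the path
aligns the $k$-th entry of $P(a_i)$ with the $k$-th entry of $Q(b_j)$ for all $k\in[2d+1]$, using only
diagonal steps between these cells. Two distinct tight pairs increase strictly in both coordinates,
because the path is monotone. Since $p$ is nonnegative, negative charges occur only in peak rows.
It therefore suffices to prove the following claim for the total charge $C_j$ in the rows of $Q(b_j)$.
\begin{enumerate}[label=($\ast$)]
\item We have $C_j\ge0$, or there is a tight pair $(i,j)$ with $C_j\ge-4\ip{a_i}{b_j}$.
\end{enumerate}
Let $\eta:=8dK$ be the value of the peak. All nonzero entries of $p$ lie in $[K-U,K+U]$.

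\emph{Case 1: The path takes $k\ge1$ horizontal steps in the peak row.} The charge of this row is at
least $k\eta^2-2(k+1)(K+U)\eta\ge k\eta\,(\eta-4(K+U))\ge0$. Hence $C_j\ge0$.

In the remaining cases the path has one cell in the peak row. If its column is zero, then $C_j\ge0$.
So assume that the column belongs to $P(a_i)$.

\emph{Case 2: The column is not the last one of $P(a_i)$.} The next cell lies in the wall row and in
a column of $P(a_i)$. The two cells together have charge at least $4(K-U)\eta-2(K+U)\eta\ge0$, as
$K\ge3U$. Hence $C_j\ge0$.

\emph{Case 3: The column is the last one of $P(a_i)$.} Consider the square formed by the $2d+1$
columns of $P(a_i)$ and the first $2d+1$ rows of $Q(b_j)$. The path enters this square in its first row
or first column, and it reaches the opposite corner. So it visits at least $2d$ cells of the square in
low rows. Each of them has a product term of at least $2(K-U)(4K-U)\ge8K^2-10KU$. The corner has product
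term $-16dK^2$. The product terms in the square thus sum to at least $-20dKU$. If some step inside the
square is not diagonal, it adds at least $(K-U)^2\ge K(K-2U)\ge20dKU$, and $C_j\ge0$. Otherwise
$(i,j)$ is tight, and~\eqref{eq:ip} gives $C_j\ge-4\ip{a_i}{b_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dtw}]
Let $a_i:=(1,\,x[i],\,x[i]^2)$ and $b_j:=(1-y[j]^2,\,2y[j],\,-1)$. Then
$\ip{a_i}{b_j}=1-(x[i]-y[j])^2$, which is $1$ for equal letters and at most $0$ otherwise. So the
score is $\lcs(x,y)$. Apply Lemma~\ref{lem:dtw} with $d=3$ and $U=2W^2$. The sequences have
$(2d+2)n+1=8n+1$ and $(2d+3)m+1=9m+1$ entries.
\end{proof}

\section{Four Letters and Uniform Costs}\label{sec:dna}

For LCS, the gap counting of Section~\ref{sec:gaps} works with small costs, because the length of a
segment can serve as its reward.

\begin{proof}[Proof of Theorem~\ref{thm:dna}]
Let $G:=\lceil\log_2 2W\rceil$, and let $C(a)$ be the binary representation of $a\in[W]$ with $G+1$
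bits. Over the alphabet $\{\mathtt{0},\mathtt{1},\mathtt{2},\mathtt{3}\}$, let $B$ be the string of $G$
copies of $\mathtt{2}$, and define
\begin{align*}
X&:=\mathtt{3}\,B\,C(x[1])\;\;\mathtt{3}\,B\,C(x[2])\;\cdots\;\mathtt{3}\,B\,C(x[n])\;\;\mathtt{3}\,B,\\
Y&:=B\;\;\mathtt{3}\,C(y[1])\,B\;\;\mathtt{3}\,C(y[2])\,B\;\cdots\;\mathtt{3}\,C(y[m])\,B\;\;\mathtt{3}.
\end{align*}
A match costs $-1$, a mismatch costs $2G+1$, and every gap costs $G$. We claim that
$\aff(X,Y)=G-\lcs(x,y)$.

As in Lemma~\ref{lem:regular}, an optimal alignment has no mismatch. The strings differ in their
first letters and in their last letters, so the alignment has more gaps than segments. Divide the letters into the classes
$\{\mathtt{0},\mathtt{1}\}$, $\{\mathtt{2}\}$, and $\{\mathtt{3}\}$. The two strings cycle through
these classes in opposite directions, so every common substring stays within one class. Hence every
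segment has length at most $G+1$, with equality only if it matches some $C(x[i])$ with an equal
$C(y[j])$. There are at most $\lcs(x,y)$ such segments. Thus the cost is at least $G-\lcs(x,y)$.

Conversely, take a common subsequence of length $k$ and match the codes of its letters. Match the
first $B$ of $Y$ with the $B$ before the first chosen code of $X$. Match the $B$ behind each chosen
code of $Y$ with the $B$ before the next chosen code of $X$. In both cases, use the last $B$ of $X$ if
there is no such code. This alignment has $k$ segments of length $G+1$, $k+1$ segments of length $G$,
and $2k+2$ gaps. Its cost is $G-k$.
\end{proof}

\end{document}
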